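# Double scaled SYK in every symmetry sector and for any number of flavours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the density of states of SYK models with orthogonal, unitary or symplectic flavour symmetry in each irreducible sector. For a random sum of products of $p$ invariant bilinears, chords cross with weight $q=(1-h^\vee/C)^{p^2}$. Here $C$ is the quadratic Casimir of the colour algebra in the sector and $h^\vee$ is its dual Coxeter number. We prove this with an explicit finite size error, uniformly in the sector and in the number of flavours, which may grow arbitrarily fast with $N$. The proof rests on a general inequality by which two small chord diagrams control all the others. For the Hamiltonian of Narayan and Swathi, at a fixed number of flavours, we extend the chord rules from fixed Cartan charges to irreducible sectors. We also show that their nesting weight is trivial for every group, and find exactly when their grand canonical series diverges.

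## 1 Introduction

The Sachdev-Ye-Kitaev (SYK) model [1] describes $N$ fermions with random interactions. When the order of the interaction grows like $\sqrt N$, its moments become sums over chord diagrams with a weight $q$ for each crossing [2–4]. This double scaling limit gives the spectrum and the correlation functions at all energies [5].

Versions with a global symmetry give each of the $N$ *colours* $M$ *flavours* [6]. Berkooz, Narovlansky and Raj [7] found the chord rules for unitary symmetry. Narayan and Swathi [8] derived them for a general group with chemical potentials. For the classical groups they also obtained the partition function at fixed Cartan charges, by a saddle point approximation. More recently, Tall and Tomsovic [9] derived the chord rules for one species of fermions or bosons at fixed particle number, that is, for the totally antisymmetric and totally symmetric representations of $U(N)$. Low moments of related ensembles with flavour are computed in [10].

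The results of [7, 8] have two limitations. First, $M$ is fixed, because the derivation needs the index sets of different chords to overlap rarely. Second, a space of fixed Cartan charges mixes many irreducible representations. Isolating one takes an alternating sum whose leading terms cancel near the walls of the Weyl chamber, for instance for singlets.

In this work we remove both limitations. We build the Hamiltonian from products of $p$ flavour invariant bilinears, with unrestricted colour indices. The bilinears generate a colour Lie algebra, whose Casimir is a number $C$ in each irreducible flavour sector. We prove that the contribution $m(\pi)$ of any chord diagram $\pi$ obeys

$$
\big|m(\pi)-q^{\mathrm{cr}(\pi)}\big|\le \mathrm{cr}(\pi)\,p^2\varepsilon\,\sqrt{\varepsilon+\frac{2}{h^\vee}},\qquad \varepsilon=\frac{h^\vee}{C},\qquad q=(1-\varepsilon)^{p^2}.\tag{1.1}
$$

Here $\mathrm{cr}(\pi)$ counts crossings and $h^\vee=N+O(1)$. No limit has been taken. In the double scaling window $p^2\varepsilon=O(1)$, the error is $O(p^{-1}+N^{-1/2})$ for every $M$ and every sector. We also show that the error tends to zero outside this window, provided only that $p,N\to\infty$.

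We then return to the Hamiltonian of [8], which has ordered colour indices, at fixed $M$. We prove that it has the same limiting spectrum in irreducible sectors, up to the unit of energy. We also settle, for every group, whether nested chords can carry a weight and when a chemical potential spoils convergence.

Our main tool is a matrix analogue of the theorem of Chung, Graham and Wilson [11] that the edge and four-cycle densities decide whether a graph is quasirandom. Random graphs, graphons and quasirandom graphs have been used to obtain $q$-Gaussian limits when the graph prescribes how each pair of operators commutes [12–14]. We assume no such relations. Removing one chord at a time, using the decomposition of operators under the colour group, follows [9, 15]. In [9] the components of nearly maximal rank are taken to dominate. Here a symmetry of grid diagrams gives a proof of the concentration that this method needs.

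Section 2 reviews chord diagrams and the model of [8]. Section 3 proves (1.1) and its consequences, and section 4 evaluates $q$ for the classical groups. Section 5 treats the ordered model, and section 6 concludes. Two longer proofs are in the appendices.

## 2 Review of chord diagrams

### 2.1 The $q$-Gaussian law

A chord diagram $\pi$ with $n$ chords is a pairing of $2n$ points on a line. Two chords cross, are nested, or lie side by side. We write $\mathrm{cr}(\pi)$ and $\mathrm{ne}(\pi)$ for the numbers of crossing and nested pairs.

For $|q|\le1$ there is a unique probability measure $\nu_q$ with vanishing odd moments and with $2n$'th moment $\sum_\pi q^{\mathrm{cr}(\pi)}$. It is the Gaussian at $q=1$ and the semicircle at $q=0$. For $|q|<1$ its partition function is [5, 16]

$$
Z_q(\beta)=\int e^{-\beta E}d\nu_q(E)=\int_0^\pi\frac{d\theta}{2\pi}\,(q,e^{\pm2i\theta};q)_\infty\,\exp\Big(-\frac{2\beta\cos\theta}{\sqrt{1-q}}\Big).
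$$

### 2.2 The ordered model

We use Majorana fermions with $\{\chi_{ia},\chi_{jb}\}=2\delta_{ij}\delta_{ab}$, where $i\le N$ and $a\le M$. A complex flavour counts as two Majorana flavours. Let $S\neq0$ be a hermitian $M\times M$ matrix commuting with a compact group $G\subset O(M)$. Up to normalisation, the Hamiltonian of [8] is

$$
H_{\rm ord}=\binom Np^{-1}\sum_{I,J}J_{IJ}O_{IJ},\qquad O_{IJ}=\chi_{i_pa_p}\cdots\chi_{i_1a_1}\,\chi_{j_1b_1}\cdots\chi_{j_pb_p}\,S^{a_1b_1}\cdots S^{a_pb_p}.\tag{2.1}
$$

The sets $I,J$ are listed in increasing order, and repeated flavour indices are summed. The couplings are Gaussian, with $J_{IJ}^*=J_{JI}$ and $\langle\!\langle J_{IJ}J_{KL}\rangle\!\rangle=\delta_{IL}\delta_{JK}$.

Take $p^2/N\to\lambda\in(0,\infty)$ at fixed $M$ and fixed chemical potentials. According to [8], a diagram with $n$ chords then contributes

$$
\kappa^{np}\,e^{\lambda\sigma^2n^2/2}\,f^{2n}\,q^{\mathrm{cr}(\pi)}\,\tilde q^{\,\mathrm{ne}(\pi)},\tag{2.2}
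$$

with constants that we recall in section 5. The nesting weight $\tilde q$ was found to be $1$ for the classical groups. The factor $e^{\lambda\sigma^2n^2/2}$ makes the series for the partition function diverge, and [8] asks whether other groups or representations avoid it more easily.

## 3 SYK model with any number of flavours and the double scaling limit

Ordered index sets force $p\le N$. We will find that the double scaling window moves beyond this range when $M$ is large, so we let colours repeat. For $SO(M)$ the Hamiltonian is

$$
H\propto\sum_{i_1<j_1}\cdots\sum_{i_p<j_p}J_{i_1j_1\dots i_pj_p}\,L_{i_1j_1}\cdots L_{i_pj_p},\qquad L_{ij}=\frac{\mathrm i}{2}\chi_{ia}\chi_{ja}.
$$

The flavours are contracted as in (2.1), and the $L_{ij}$ generate $\mathfrak{so}(N)$. We treat all groups together as follows.

Let $\mathfrak g$ be a compact simple Lie algebra with highest root $\theta$ and Weyl vector $\rho$. We normalise $(\theta,\theta)=2$, so that $(\theta,\rho)=h^\vee-1$. The Casimir at highest weight $\mu$ is $C(\mu)=(\mu,\mu+2\rho)$.

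Let $T_a$ be orthonormal hermitian generators in a finite dimensional representation $V$ on which $\sum_aT_a^2$ is a number $C>0$. Put $t_a=T_a/\sqrt C$. For a word $u=(a_1,\dots,a_m)$ write $t_u=t_{a_1}\cdots t_{a_m}$, and let $\bar u$ be the reversed word. The model is

$$
H=\sum_{|u|=p}J_u\,t_u,\qquad J_u^*=J_{\bar u},\qquad\langle\!\langle J_uJ_v\rangle\!\rangle=\delta_{v\bar u},\tag{3.1}
$$

with centred Gaussian couplings. We write $\tau$ for the trace on $V$ normalised by $\tau(1)=1$. Operators carry the inner product $\langle X,Y\rangle=\tau(X^\dagger Y)$ and its norm $\|X\|_2$.

### 3.1 Two diagrams control all the others

In this subsection the $t_a$ are *arbitrary* hermitian matrices with $\sum_at_a^2=1$. The weight of a diagram is

$$
w(\pi)=\sum\tau(t_{a_1}\cdots t_{a_{2n}}),
$$

where the two ends of each chord carry the same summed label. Let $w_{m,k}$ be the weight of the grid in which $m$ parallel chords cross $k$ parallel chords. Define

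$$
q_0=w_{1,1},\qquad s_1=w_{1,2}-q_0^2,\qquad s_2=w_{2,2}-2q_0^2w_{1,2}+q_0^4,\qquad\Delta=w_{2,2}-q_0^4 .
$$

**Result 1.** *Every diagram satisfies $|w(\pi)|\le1$ and*

$$
\big|w(\pi)-q_0^{\mathrm{cr}(\pi)}\big|\le\eta\,\mathrm{cr}(\pi),\qquad\eta^2\equiv s_1+\tfrac12s_2\le\sqrt\Delta+\tfrac12\Delta.\tag{3.2}
$$

*Hence a sequence of such families obeys the chord rule asymptotically for all diagrams if and only if $w_{2,2}-w_{1,1}^4\to0$.*

*Proof.* A chord drawn over an operator acts on it by $\Phi(X)=\sum_at_aXt_a$. This map is self-adjoint. Its spectrum lies in $[-1,1]$, because

$$
\sum_a\|t_aX\pm Xt_a\|_2^2=2\|X\|_2^2\pm2\langle X,\Phi X\rangle .
$$

Since $\sum_{|u|=m}\|t_u\|_2^2=1$, we can define a random variable $\zeta_m\in[-1,1]$ by

$$
\mathbb E\,g(\zeta_m)=\sum_{|u|=m}\langle t_u,g(\Phi)t_u\rangle .
$$

Its $k$'th moment is $\sum_{|u|=m,|v|=k}\tau(t_u^\dagger t_vt_ut_v^\dagger)=w_{m,k}$. Cyclicity of the trace and the relabelling $u\to\bar u$ exchange the roles of $u$ and $v$. Thus

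$$
\mathbb E\,\zeta_m^k=w_{m,k}=\mathbb E\,\zeta_k^m.\tag{3.3}
$$

In particular $s_1=\mathbb E(\zeta_1-q_0)^2=\mathbb E(\zeta_2-q_0^2)$ and $s_2=\mathbb E(\zeta_2-q_0^2)^2$. So $s_1^2\le s_2=\Delta-2q_0^2s_1\le\Delta$, which gives the bound on $\eta$.

Equation (3.3) expresses the first two moments of $\zeta_m$ through $\zeta_1$ and $\zeta_2$. For $y,z\in[-1,1]$, Taylor's theorem gives $|z^m-y^m-my^{m-1}(z-y)|\le\binom m2(z-y)^2$. Therefore

$$
\begin{aligned}
\mathbb E(\zeta_m-q_0^m)^2&=\big(\mathbb E\zeta_2^m-q_0^{2m}\big)-2q_0^m\big(\mathbb E\zeta_1^m-q_0^m\big)\\
&\le ms_1+\binom m2s_2+2\binom m2s_1\le m^2\eta^2 .
\end{aligned}\tag{3.4}
$$

Now read $\pi$ from the left and take the first chord to close. The word has the form $t_v\,t_at_ut_a\,Y_{vu}$. Here $v$ and $u$ label chords that are still open, and $Y_{vu}$ is the rest of the word with its internal chords summed. The chord $a$ crosses exactly $m=|u|$ others.

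The map $X\mapsto(t_aX)_a$ is an isometry, so its adjoint $(X_a)_a\mapsto\sum_at_aX_a$ is a contraction. The family $Y_{vu}$ is built from the identity, from right to left, by these two operations. Hence $\sum_{v,u}\|Y_{vu}\|_2^2\le1$. The same argument for the whole word gives $|w(\pi)|\le1$.

Since also $\sum_vt_v^\dagger t_v=1$, the Cauchy-Schwarz inequality gives, for any real polynomial $g$,

$$
\Big|\sum_{v,u}\tau\big(t_v\,[g(\Phi)t_u]\,Y_{vu}\big)\Big|^2\le\mathbb E\,g(\zeta_m)^2.\tag{3.5}
$$

Let $\pi'$ be $\pi$ without the chord $a$, and take $g(z)=z-q_0^m$. Then (3.4) and (3.5) give $|w(\pi)-q_0^mw(\pi')|\le m\eta$. As $\mathrm{cr}(\pi')=\mathrm{cr}(\pi)-m$ and $|q_0|\le1$, induction on the number of chords proves (3.2). ∎

### 3.2 Evaluating the two diagrams

We return to $t_a=T_a/\sqrt C$ and put $\varepsilon=h^\vee/C$. The function $w$ is now a normalised Lie algebra weight system in the sense of [17]. The relation of weight systems to SYK moments was noted in [18].

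**Result 2.** *For every $\mathfrak g$, $V$ and $\pi$,*

$$
\big|w(\pi)-(1-\varepsilon)^{\mathrm{cr}(\pi)}\big|\le\mathrm{cr}(\pi)\,\varepsilon\sqrt{\varepsilon+2/h^\vee}.\tag{3.6}
$$

*Proof.* The Casimir of the adjoint action on operators is $\mathcal C(X)=\sum_a[T_a,[T_a,X]]$. Expanding the commutators gives

$$
\Phi=1-\frac{\mathcal C}{2C}.\tag{3.7}
$$

On the generators $\mathcal C=C(\theta)=2h^\vee$. So $\zeta_1=q_0=1-\varepsilon$ is constant and $s_1=0$. By (3.3), $\mathbb E\zeta_2=(1-\varepsilon)^2$, and $s_2$ is the variance of $\zeta_2$.

Every constituent of $V_\mu\otimes V_\nu$ has Casimir at most $C(\mu+\nu)$. The products $t_at_b$ span a quotient of the tensor square of the adjoint representation, so on them $0\le\mathcal C\le C(2\theta)=4h^\vee+4$. Hence

$$
1-2\varepsilon-2\varepsilon/h^\vee\le\zeta_2\le1 .
$$

A variable in $[z_-,z_+]$ with mean $\bar z$ has variance at most $(z_+-\bar z)(\bar z-z_-)$. Thus $s_2\le2\varepsilon\,(\varepsilon^2+2\varepsilon/h^\vee)$, and Result 1 gives (3.6). ∎

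By Wick's theorem, $\langle\!\langle\tau(H^{2n})\rangle\!\rangle=\sum_\pi m(\pi)$. Here $m(\pi)$ is the weight $w$ of the diagram obtained by replacing each chord of $\pi$ with $p$ parallel chords. That diagram has $p^2\,\mathrm{cr}(\pi)$ crossings, so **Result 2 proves (1.1)**.

### 3.3 The density of states in all regimes

The bound (1.1) loses its force when $p^2\varepsilon$ is very large. The next statement covers that case too, and it concerns individual samples of the disorder.

**Result 3.** *Let $p\to\infty$ and $h^\vee\to\infty$ along any sequence of models (3.1). Then $m(\pi)-q^{\mathrm{cr}(\pi)}\to0$ for every $\pi$. If $p^2\varepsilon\to x\in[0,\infty]$, the eigenvalue distribution of $H$ converges weakly, in probability, to $\nu_{e^{-x}}$.*

*Proof.* The trace $\tau$ is a convex combination of irreducible traces with the same $C$, so we may take $V$ irreducible, with highest weight $\mu$.

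*A gap for $\Phi$.* The map $\alpha\mapsto(\alpha,\theta)\theta-\alpha$ permutes the positive roots that are not orthogonal to $\theta$. Their sum is therefore parallel to $\theta$, and pairing with $\theta$ shows that it equals $(h^\vee-1)\theta$. Hence $(\nu,2\rho)\ge h^\vee-1$ for every nonzero dominant weight $\nu$.

The traceless operators on $V$ contain no singlet. With $\mu^*$ the highest weight of $V^*$, we therefore have on them

$$
h^\vee-1\le\mathcal C\le C(\mu+\mu^*)\le2C+2(\mu,\mu)\le4C-2(h^\vee-1).
$$

By (3.7) and $h^\vee\ge2$, the norm of $\Phi$ on traceless operators is at most $1-\varepsilon/4$.

Next, $\tau(t_at_b)=\delta_{ab}/\dim\mathfrak g$. Bessel's inequality in the first letter of $u$ gives

$$
\sum_{|u|=m}|\tau(t_u)|^2\le\frac1{\dim\mathfrak g}\qquad(m\ge1).\tag{3.8}
$$

These two facts imply

$$
|q|\le e^{-p^2\varepsilon/4},\qquad w_{2,k}\le\frac1{\dim\mathfrak g}+e^{-k\varepsilon/4}.\tag{3.9}
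$$

*Convergence of the weights.* Pass to a subsequence on which $p^2\varepsilon$ and $p\varepsilon$ converge in $[0,\infty]$. If $p^2\varepsilon$ is bounded, (1.1) suffices. Otherwise $q\to0$, and we must show that $m(\pi)\to0$ when $\pi$ has a crossing.

Chords with adjacent ends can be deleted without changing $m(\pi)$. When none are left, the first chord to close crosses some number $l\ge1$ of others. Apply (3.5) with $g(z)=z^p$, and then (3.3). For even $j\le2p$ and even $k\le p$ we get

$$
|m(\pi)|^2\le\mathbb E\zeta_{lp}^{2p}=\mathbb E\zeta_{2p}^{lp}\le\mathbb E\zeta_{2p}^{k}=\mathbb E\zeta_k^{2p}\le w_{j,k}.
$$

Let $k$ be the largest even integer not above $p$. There are two cases.

- If $p\varepsilon\to\infty$, take $j=2$ and use (3.9).
- If $p\varepsilon$ is bounded, fix $L>0$ and take the least even $j$ with $jk\varepsilon\ge L$. Eventually $j\le2p$, while $jk\varepsilon$ stays bounded and $\varepsilon\to0$. Result 2 gives $\limsup w_{j,k}\le e^{-L}$, and $L$ is arbitrary.

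*Self-averaging.* Let $\Gamma=\sum_{|u|=p}|t_u\rangle\langle t_u|$, acting on operators. The Gaussian Poincaré inequality gives

$$
\mathrm{Var}\,\tau(H^k)\le k^2\,\|\Gamma\|\,\langle\!\langle\tau(H^{2k-2})\rangle\!\rangle.\tag{3.10}
$$

The map $\Gamma$ is positive, has trace one and commutes with $\mathfrak g$. Its eigenvalue on the identity is bounded by (3.8). Each of its eigenspaces among the traceless operators is a faithful representation, and so has dimension at least $\sqrt{\dim\mathfrak g}$. Thus $\|\Gamma\|\le(\dim\mathfrak g)^{-1/2}\to0$.

Every moment therefore converges in probability to that of $\nu_{e^{-x}}$, which is determined by its moments. ∎

### 3.4 Summary of the chord diagram prescription

- **Moments.** Sum over chord diagrams, with a factor $q=(1-\varepsilon)^{p^2}$ for each crossing and no other factor.

- **Partition function.** The diagrams with $n$ chords have $(2n-1)!!\,n(n-1)/6$ crossings in total. Summing (1.1) gives, for all complex $\beta$,
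$$
\Big|\langle\!\langle\tau(e^{-\beta H})\rangle\!\rangle-Z_q(\beta)\Big|\le\frac{|\beta|^4}{24}\,e^{|\beta|^2/2}\;p^2\varepsilon\sqrt{\varepsilon+2/h^\vee}.
$$

- **Correlation functions.** Take independent probes of the form (3.1), of any degrees. A crossing between chords of degrees $p'$ and $p''$ has weight $(1-\varepsilon)^{p'p''}$. By Result 2 it adds at most $p'p''\varepsilon\sqrt{\varepsilon+2/h^\vee}$ to the error. These are the matter chord rules of [5]. Since $|w|\le1$, the series in the time arguments are dominated by Gaussian ones. So all correlators of these probes converge to those of [5] in the double scaling window.

## 4 Explicit results for the classical groups

Let $G$ have rank $r$, and let $\ell=(\ell_1,\dots,\ell_r)$ be the highest weight of a flavour sector. We take $V$ to be the whole sector. If $C=0$, all the generators vanish on it and there is nothing to compute.

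| $G$ | $M$ | $\mathfrak g$ | $h^\vee$ | $C$ |
|---|---|---|---|---|
| $SO(M)$ | $2r$ or $2r+1$ | $\mathfrak{so}(N)$ | $N-2$ | $\frac18NM(N+M-2)-\sum_\alpha\ell_\alpha(\ell_\alpha+M-2\alpha)$ |
| $U(r)$ | $2r$ | $\mathfrak{su}(N)$ | $N$ | $\sum_\alpha\ell_\alpha(N-\ell_\alpha+2\alpha-1)-\frac1N\big(\sum_\alpha\ell_\alpha\big)^2$ |
| $USp(2r)$ | $4r$ | $\mathfrak{usp}(2N)$ | $N+1$ | $\frac12Nr(N+r+1)-\frac12\sum_\alpha\ell_\alpha(\ell_\alpha+2r+2-2\alpha)$ |

We assume $N\ge5$ and include the spinor sectors of $SO(M)$. The last column is obtained as follows.

**$SO(M)$.** Put $Q^i_{ab}=\frac{\mathrm i}2\chi_{ia}\chi_{ib}$ and $Q_{ab}=\sum_iQ^i_{ab}$. Then $L_{ij}^2=\frac M4-2\sum_{a<b}Q^i_{ab}Q^j_{ab}$ and $(Q^i_{ab})^2=\frac14$. Summing over $i<j$ gives

$$
\sum_{i<j}L_{ij}^2+\sum_{a<b}Q_{ab}^2=\tfrac18NM(N+M-2).
$$

The second sum is the flavour Casimir.

**$U(r)$.** With complex fermions, put $E_{ij}=\sum_a\psi^\dagger_{ia}\psi_{ja}$ and $Q_{ab}=\sum_i\psi^\dagger_{ia}\psi_{ib}$. On normal ordering, the quartic terms cancel in

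$$
\sum_{i,j}E_{ij}E_{ji}+\sum_{a,b}Q_{ab}Q_{ba}=(N+r)\sum_\alpha\ell_\alpha .
$$

The second sum equals $\sum_\alpha\ell_\alpha(\ell_\alpha+r+1-2\alpha)$. Passing to the traceless part of $E_{ij}$ subtracts $(\sum_\alpha\ell_\alpha)^2/N$ from the first.

**$USp(2r)$.** The invariant bilinears generate $\mathfrak{usp}(2N)$. By skew Howe duality [19], the sector $\ell$ carries the colour weight $\mu$ whose Young diagram is the transposed complement of $\ell$ in the $r\times N$ rectangle. Then $2C=\sum_i\mu_i(\mu_i+2N+2-2i)$, which equals $Nr(N+r+1)$ at $\ell=0$. Adding a box to $\ell$ in row $\alpha$ and column $b$ lowers $2C$ by $2r+1+2(b-\alpha)$. Summing over the boxes gives the entry in the table.

Two limits of the table are worth recording.

**Fixed $M$.** Define $y_\alpha=2\ell_\alpha/N$, $2\ell_\alpha/N-1$ and $\ell_\alpha/N$ in the three cases respectively. Put

$$
M_{\rm eff}=M-2\sum_\alpha y_\alpha^2\quad(SO,\ U),\qquad M_{\rm eff}=M-4\sum_\alpha y_\alpha^2\quad(USp).\tag{4.1}
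$$

Then $C=\frac18N^2M_{\rm eff}+O(N)$, so $q\to e^{-8\lambda/M_{\rm eff}}$. For even $M$ these are the crossing weights of [8], with the highest weight in place of the Cartan charges.

**Growing $M$.** In the singlet sector of $SO(M)$ the table gives

$$
q\simeq\exp\Big(-\frac{8p^2}{M(N+M)}\Big).
$$

The fixed $M$ formula $e^{-8p^2/(NM)}$ therefore describes the double scaling window precisely when $M\ll N$. For $M\gg N$ the window lies at $p\sim M$, independently of $N$.

As a check, the $U(1)$ sector $\ell=(m)$ and the $U(m)$ sector $\ell=(1,\dots,1)$ are the antisymmetric and symmetric colour representations. They give $q\simeq\exp[-p^2/(m(1\mp m/N))]$. These are the two values found in [9] for normal ordered interactions.

## 5 The partition function of the ordered model

We now turn to (2.1), with $M$ fixed and $p^2/N\to\lambda\in(0,\infty)$.

### 5.1 Chord rules in a general state

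Let $\mathcal A$ be the algebra of even operators of one colour. After the disorder average, every term of a moment lies in $\mathcal A^{\otimes N}$. We consider states $\omega_N$ on this algebra that are invariant under permutations of the colours and satisfy

$$
\omega_N\le e^{o(N)}\varphi_N^{\otimes N},\qquad\varphi_N\to\varphi,\tag{5.1}
$$

for some states $\varphi_N$ on $\mathcal A$. The grand canonical state is a product and satisfies this trivially. Appendix B shows that irreducible sectors are also described by such states.

For $i\ne j$ put $B_{ij}=S^{ab}\chi_{ia}\chi_{jb}$ and $K_{ij}=B_{ij}B_{ji}\ge0$. The role of the Casimir is played by

$$
\hat K=\frac1{N(N-1)}\sum_{i\ne j}K_{ij}.
$$

Write $F_{ab}=\varphi(\chi_a\chi_b)=\delta_{ab}+A_{ab}$, where $A$ is hermitian and antisymmetric. Following [8], define $W=SFS$ and $\tilde W=S^TFS^T$, and let $P=W+\tilde W$. The mean of $K_{12}$ in $\varphi\otimes\varphi$ is $\kappa=\frac12\mathrm{tr}(PF^T)$. Finally define

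$$
\begin{aligned}
\kappa^2a_0&=W^{ab}\tilde W^{cd}\varphi(\chi_a\chi_c\chi_d\chi_b),&\kappa^2a_\parallel&=P^{ab}P^{cd}\varphi(\chi_a\chi_b\chi_c\chi_d),\\
\kappa^2a_\subset&=P^{ab}P^{cd}\varphi(\chi_a\chi_c\chi_d\chi_b),&\kappa^2a_\times&=-P^{ab}P^{cd}\varphi(\chi_a\chi_c\chi_b\chi_d).
\end{aligned}\tag{5.2}
$$

**Result 4.** *Assume (5.1) and $\kappa>0$. A diagram $\pi$ with $n$ chords contributes*

$$
\omega_N(\hat K^{np})\,\Big[f^{2n}q^{\mathrm{cr}(\pi)}\tilde q^{\,\mathrm{ne}(\pi)}+o(1)\Big]\tag{5.3}
$$

*to $\langle\!\langle\omega_N(H_{\rm ord}^{2n})\rangle\!\rangle$, where*

$$
f^2=e^{\lambda(a_0+1-a_\parallel/2)},\qquad q=e^{\lambda(a_\times-a_\parallel)},\qquad\tilde q=e^{\lambda(a_\subset-a_\parallel)}.
$$

*In the product state $\varphi^{\otimes N}$, the prefactor is $\kappa^{np}e^{\lambda\sigma^2n^2/2}(1+o(1))$ with $\sigma^2=a_\parallel-4$.*

The proof is in appendix A. The product case is the formula (2.2) of [8]. In general, (5.3) identifies its divergent factor as a moment of the single operator $\hat K^p$.

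### 5.2 Chemical potentials

**Result 5.** *For every compact group, fermion representation, invariant $S$ and finite real chemical potential,*

$$
\tilde q=1,\qquad q=\exp\Big(-\frac{2\lambda}{\kappa^2}\,\mathrm{tr}\,R^2(1-A^2)\Big),\qquad\sigma^2=\frac2{\kappa^2}\,\mathrm{tr}\,R^2A^2(1-A^2),\tag{5.4}
$$

*where $R=S^2+(S^T)^2$ and $\kappa=\frac12\mathrm{tr}\,R(1-A^2)$. Moreover $\sigma=0$ if and only if $SA=0$. If $SA\ne0$, then $\langle\!\langle\varphi^{\otimes N}(e^{-\beta H_{\rm ord}/\kappa^{p/2}})\rangle\!\rangle\to\infty$ for every real $\beta\ne0$.*

*Proof.* The density of $\varphi$ is the exponential of a quadratic form whose matrix commutes with $S$. So $\varphi$ obeys Wick's theorem, and $A$ is the hyperbolic tangent of a multiple of that matrix. In particular $\|A\|<1$ and $A$ commutes with $S$. By transposition it commutes with $S^T$, and hence $P=R(1+A)$.

The trace of $R^2$ times an odd power of $A$ vanishes by antisymmetry. The anticommutation relations give the first two lines below, and Wick's theorem gives the third:

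$$
\begin{aligned}
\kappa^2(a_\subset-a_\parallel)&=2\,\mathrm{tr}\,P(P^T-P)F^T=-4\,\mathrm{tr}\,R^2A(1-A^2)=0,\\
\kappa^2(a_\times-a_\parallel)&=-2\,\mathrm{tr}\,P^2F^T=-2\,\mathrm{tr}\,R^2(1-A^2),\\
\kappa^2(a_\parallel-4)&=\mathrm{tr}\,PF(P-P^T)F^T=2\,\mathrm{tr}\,R^2A^2(1-A^2).
\end{aligned}
$$

This proves (5.4), and shows that $\sigma=0$ exactly when $RA=0$. That condition is equivalent to $SA=0$, because $S^2$ and $(S^T)^2$ are positive semidefinite and $S^TA$ is minus the complex conjugate of $SA$.

Finally, all terms in the series for the averaged partition function are nonnegative. By Result 4, the limit of the $n$'th term is at least $(\beta f)^{2n}e^{\lambda\sigma^2n^2/2}/(2n)!$. This is unbounded in $n$ when $\sigma\ne0$. ∎

The two-parameter transfer matrix of [8] thus reduces to the usual one for every group. The divergence is absent only when the chemical potential acts on flavours that do not appear in the Hamiltonian.

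To complete the evaluation of $f$, Wick's theorem also gives

$$
\kappa^2(a_0-1)=\mathrm{tr}\,S^4(1+A)(1-A)^3-\mathrm{tr}\,S^2(S^T)^2(1-A^2)^2.\tag{5.5}
$$

### 5.3 Fixed irreducible representation

Let $G$ be one of the three groups of section 4, with any invariant $S\ne0$. The flavour representation is irreducible over the reals, so the real symmetric matrix $R$ is a number $R_0$ times the identity.

Given a sector $\ell$, let $\varphi_N$ be the Gaussian state of one colour, diagonal in the Cartan charges, with mean charge $\ell/N$ (see appendix B). Its matrix $A$ obeys $\mathrm{tr}(1-A^2)=M_{\rm eff}$. Put $\kappa_N=\frac12R_0M_{\rm eff}$, using the finite $N$ value (4.1).

**Result 6.** *Take any sequence of irreducible sectors for which the $y_\alpha$ converge and $M_{\rm eff}\to M_*>0$. The eigenvalue distribution of $H_{\rm ord}/(f\kappa_N^{p/2})$ in the sector converges weakly, in probability, to $\nu_q$ with $q=e^{-8\lambda/M_*}$. All averaged moments converge as well. The same holds at fixed Cartan charges.*

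The proof is in appendix B. The highest weight may lie on a wall of the Weyl chamber, so singlets are included. At fixed Cartan charges, this proves the cancellation of the divergent factor that [7, 8] observed at the saddle point.

## 6 Conclusions and Outlook

For the model (3.1), one number, $p^2h^\vee/C$, fixes the limiting spectrum in every sector and for every number of flavours. The spectrum is Gaussian, $q$-Gaussian or semicircular according to whether this number tends to zero, to a positive constant or to infinity. At fixed $M$ the ordered model has the same double scaling limit. Its grand canonical divergence comes from fluctuations of the energy scale $\hat K^{p/2}$.

We have not treated the ordered model with growing $M$, nor charged probes, which connect different sectors. Our statements also concern the bulk of the spectrum and do not locate the ground state. Since Result 1 uses no Lie algebra, it may be useful for other models in which overlaps of index sets are hard to count.

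## Appendix A. Details of the chord rules for the ordered model

We prove Result 4. Constants $c$ do not depend on $N$.

**Step 1: isolated factors.** Put $z_s=\omega_N(K_{12}K_{34}\cdots K_{2s-1,2s})$. On the other $N-2s$ colours define the state

$$
\omega^{(s)}(X)=\omega_N(K_{12}\cdots K_{2s-1,2s}\,X)/z_s .
$$

We claim that, uniformly for $s\le c\sqrt N$ and for any fixed $X$ on $k$ colours,

$$
\omega^{(s)}(X)\to\varphi^{\otimes k}(X),\qquad z_{s+1}/z_s\to\kappa.\tag{A.1}
$$

Suppose that $z_s\ge(\kappa/2)^s$. Since $K_{ij}\ge0$, (5.1) gives $\omega^{(s)}\le e^{o(N)}\varphi_N^{\otimes(N-2s)}$, uniformly in $s$.

For hermitian $x\in\mathcal A$, let $\bar x$ be its average over the remaining colours. In the product state, a fixed deviation of $\bar x$ from its mean has exponentially small probability, by Hoeffding's inequality. Hence $\omega^{(s)}\big((\bar x-\varphi(x))^2\big)\to0$.

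By Cauchy-Schwarz, $\omega^{(s)}(\bar x_1\cdots\bar x_k)\to\prod_i\varphi(x_i)$. By permutation invariance, the left side is $\omega^{(s)}(x_1\otimes\cdots\otimes x_k)+O(1/N)$. This gives the first limit in (A.1), and $X=K$ gives the second. For $N$ above a threshold independent of $s$, we get $z_{s+1}\ge(\kappa/2)^{s+1}$. The claim follows by induction from $z_0=1$.

**Step 2: clusters.** The contribution of $\pi$ is an average over $2n$ independent uniform $p$-subsets, one pair $(I,J)$ for each chord. Call each pair $(i_m,j_m)$ a *bond*. Bonds connected through shared colours form a *cluster*.

The fermion pairs contracted by $S$ in (2.1) are nested or disjoint. Different clusters can therefore be separated without a sign. A bond with two distinct colours that occur nowhere else gives $K_{ij}$.

If $l$ bonds are not of this kind, the term equals $z_{np-l}\,\omega^{(np-l)}(X)$ with $\|X\|\le(\sum_{ab}|S^{ab}|)^{2l}$. By (A.1), it is at most $c^lz_{np}$ in modulus.

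The number $l$ is at most twice the sum of the pairwise overlaps of the subsets. Each overlap is hypergeometric and obeys $\mathbb E\,b^{|I\cap I'|}\le e^{(b-1)p^2/N}$ for $b\ge1$. By Hölder's inequality, every exponential moment of $l$ stays bounded. We may therefore discard events of vanishing probability, and take the limit at bounded $l$.

**Step 3: the surviving clusters.** The pairwise overlaps converge to independent Poisson variables of mean $\lambda$, and triple overlaps have vanishing probability [2]. We must also exclude bonds in which both colours are shared, including the case $i_m=j_m$.

Condition on the overlap sizes, with no triple overlap. The relative order of the colours in use is uniform, so we can generate it by independent uniform labels in $[0,1]$. Let $x\in I$ and $y\in J$ be shared colours of one chord, possibly equal. Fix all labels except those of the unshared colours of $I$. The position of $y$ in $J$ is then fixed. The position of $x$ in $I$ is a constant plus a binomial variable with $p-O(1)$ trials, whose success probability is the label of $x$. The two positions therefore agree with probability tending to zero.

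So each shared colour $x$ belongs to a cluster of two bonds, which by (A.1) we evaluate in the product state. Averaging over the unshared colours makes the replacements

$$
B_{xj}\cdots B_{jx}\to W^{ab}\chi_a\cdots\chi_b,\qquad B_{ix}\cdots B_{xi}\to\tilde W^{ab}\chi_a\cdots\chi_b,
$$

with one extra minus sign if the two bonds cross.

Two bonds of the same chord give $B_{xj}B_{ix}B_{xi}B_{jx}$, with value $\kappa^2a_0$. For two different chords there are four pairs of subsets. Their cluster values add up to $\kappa^2a_\parallel$, $\kappa^2a_\subset$ or $\kappa^2a_\times$ when the chords lie side by side, are nested or cross, respectively.

A cluster of value $\kappa^2a$ replaces two isolated bonds and so multiplies the term by $a$. The Poisson average of this factor is $e^{\lambda(a-1)}$. The diagram therefore contributes

$$
z_{np}\Big[e^{\lambda n(a_0-1)+\lambda\binom n2(a_\parallel-4)}\,q^{\mathrm{cr}(\pi)}\tilde q^{\,\mathrm{ne}(\pi)}+o(1)\Big].\tag{A.2}
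$$

**Step 4: moments of $\hat K$.** With $s=np$, the moment $\omega_N(\hat K^s)$ is an average over $s$ independent uniform bonds. Now $l$ is at most three times the number of bonds that meet an earlier one. That number is dominated by a binomial variable with $s$ trials and success probability $4s/N$, so Step 2 applies again.

Clusters other than two bonds with one common colour have probability $O(s^3/N^2)\to0$. An earlier and a later bond can meet in four ways. As in the birthday problem, the four counts converge to independent Poisson variables of mean $\lim s^2/2N=\lambda n^2/2$. All bonds lie side by side, so

$$
\omega_N(\hat K^{np})=z_{np}\big[e^{\lambda n^2(a_\parallel-4)/2}+o(1)\big].\tag{A.3}
$$

Dividing (A.2) by (A.3) gives (5.3). In the product state $z_s=\kappa^s$, which gives the last statement of Result 4. ∎

## Appendix B. Details for irreducible sectors

We prove Result 6. Let $\omega_N$ be the normalised trace on the highest weight vectors of weight $\ell$. The Hamiltonian has the same eigenvalue distribution on this space as on the whole sector. The projector onto it belongs to the algebra generated by the total charges, so it is a permutation invariant element of $\mathcal A^{\otimes N}$.

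**Step 1: condition (5.1).** Up to a shift, the $\alpha$'th Cartan charge counts the particles in $N'$ modes. Here $N'=N$ for $SO(M)$ and $U(r)$. For $USp(2r)$ we have $N'=2N$, after a particle-hole transformation of half the modes. The weight space of $\ell$ thus has dimension

$$
d_\ell\propto\prod_\alpha\binom{N'}{k_\alpha},\qquad k_\alpha=\tfrac12N'(1+y_\alpha),
$$

with a constant independent of $\ell$.

The state $\varphi_N^{\otimes N}$ occupies these modes independently, with probabilities $k_\alpha/N'$. Its density is constant on the weight space. It gives that space probability at least $(N'+1)^{-r}$, since $k_\alpha$ is the mode of its binomial law.

By Weyl's character formula, the space of highest weight vectors has dimension

$$
\sum_w\mathrm{sgn}(w)\,d_{\ell+\rho_G-w\rho_G},
$$

where $\rho_G$ is the Weyl vector of $G$. The shifts are integer vectors with entries bounded by a constant $b$. For $|j|\le b$, the ratio $\binom{N'}{k+j}/\binom{N'}k$ is a rational number whose denominator divides $\prod_{i=1}^b(k+i)(N'-k+i)$.

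The fraction of the weight space made up of highest weight vectors is therefore a rational number with denominator at most $(N'+b)^{2br}$. It is positive, so it is at least the reciprocal of this number. We conclude that

$$
\omega_N\le N^{O(1)}\varphi_N^{\otimes N}.\tag{B.1}
$$

The limit $\varphi$ is Gaussian, and its matrix $A$ is a combination of Cartan generators, so it commutes with $S$. Hence Result 4 and the formulas (5.4) and (5.5) apply. They give $\tilde q=1$ and $q=e^{-8\lambda/M_*}$.

**Step 2: $\hat K$ is sharp.** Write $\chi_{ia}\chi_{ib}=\varphi_N(\chi_a\chi_b)+\xi^i_{ab}$. With $P$ computed from $\varphi_N$,

$$
\hat K=\kappa_N+\frac1N\sum_iP^{ab}\xi^i_{ab}+\Xi,\qquad\Xi=\frac1{N(N-1)}\sum_{i\ne j}S^{ab}S^{cd}\,\xi^i_{ad}\,\xi^j_{bc}.
$$

Since $P=R_0(1+A)$, the middle term is a linear combination of the Cartan charges minus their values $\ell_\alpha$. It commutes with $\hat K$ and vanishes on the weight space.

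A term of $\varphi_N^{\otimes N}(\Xi^{2m})$ vanishes unless each colour in it occurs at least twice. For $2m\le N$, at most $\binom N{2m}(2m)^{4m}\le(2emN)^{2m}$ colour sequences have this property. Thus

$$
\varphi_N^{\otimes N}(\Xi^{2m})\le(cm/N)^{2m}.
$$

The hermitian operator $\Xi$ is uniformly bounded. Apply Markov's inequality with $m$ a small multiple of $Nt$, and then (B.1). The probability in $\omega_N$ that $|\Xi|>t$ is at most $N^{O(1)}e^{-c'Nt}$, with $c'>0$.

Now let $s=O(\sqrt N)$. On $|\Xi|\le N^{-3/4}$ we have $(1+\Xi/\kappa_N)^s=1+o(1)$. Elsewhere this quantity is at most $e^{O(\sqrt N)|\Xi|}$, which is negligible against the tail bound. Hence

$$
\omega_N(\hat K^s)=\kappa_N^s(1+o(1)).
$$

By (5.3), all averaged moments converge to those of $\nu_q$.

**Step 3: self-averaging.** Inequality (3.10) applies to $H_{\rm ord}/(f\kappa_N^{p/2})$. Now $\|\Gamma\|$ is the norm of the Gram matrix with entries

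$$
\binom Np^{-2}f^{-2}\kappa_N^{-p}\;\omega_N(O_{IJ}^\dagger O_{I'J'}).
$$

Each entry is at most $c^p\binom Np^{-2}$ in modulus. The density of $\omega_N$ is even in every colour, so the entry vanishes unless $(I,J)$ and $(I',J')$ have the same symmetric difference. Each row therefore has at most $4^p\binom Np$ nonzero entries, and

$$
\|\Gamma\|\le(4c)^p\Big/\binom Np\to0 .
$$

This gives convergence in probability. For fixed Cartan charges, use the whole weight space and omit Weyl's formula. ∎
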